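\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Coro}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Conj}[Thm]{Conjecture}
\newtheorem{Ex}[Thm]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{Z}_{\ge 0}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\uu}{\mathbf{e}}
\DeclareMathOperator{\coker}{coker}
\numberwithin{equation}{section}

\begin{document}
\title[Defective Taylor varieties]
{Reverse lexicographic elimination and defective Taylor varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Taylor polynomials of order $m$ of the rational functions in $n$ variables
with numerator of degree at most $d$ and denominator of degree at most $e$
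sweep out a Taylor variety. We prove that for each $n$, in characteristic zero,
this variety has the expected dimension for all but finitely many triples
$(d,e,m)$. For $n=2$ we prove that there is no exception, in any characteristic.
Both statements were conjectured by Conca, Naldi, Ottaviani and Sturmfels.
\end{abstract}

\maketitle

\section{\sc Introduction}

In 1892, Pad\'e \cite{Pa} made a systematic study of the rational functions of
bounded degrees which agree with a power series in one variable to a high order.
For a general series, the order that can be reached is found by counting
parameters. In 2023, Conca, Naldi, Ottaviani and Sturmfels \cite{CNOS} observed
that this count can be wrong in several variables.

Let $k$ be an algebraically closed field, let $R=k[x_1,\ldots,x_n]$, and put
$N_j=\binom{n+j}{n}$. Consider the quotients $P/Q$, where $P,Q\in R$ satisfy
$\deg P\le d$, $\deg Q\le e$ and $P(0)=Q(0)=1$. The \emph{Taylor variety}
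$\TT^n_{d,e,m}\subset\PP^{N_m-1}$ is the closure of the set of their Taylor
polynomials of order $m$. Clearly
\[
  \dim\TT^n_{d,e,m}\le\min\{N_d+N_e-2,\ N_m-1\},
\]
and the variety is called \emph{defective} if the inequality is strict. The
following conjecture was made in \cite{CNOS} over the complex numbers.

\begin{Conj}[Conca, Naldi, Ottaviani and Sturmfels]\label{Conj}
\leavevmode
\begin{enumerate}
\item For $n=2$, no Taylor variety is defective.
\item For $n=3$, the defective triples $(d,e,m)$ are $(2,2,3)$, $(4,3,5)$,
$(6,4,7)$ and $(8,5,9)$, up to exchanging $d$ and $e$.
\item For each $n\ge3$, only finitely many triples $(d,e,m)$ are defective.
\end{enumerate}
\end{Conj}

Apart from computations, the evidence in \cite{CNOS} comes from the case
$m=d+1$. There the dimension is governed by the Hilbert function of an ideal of
generic forms, and finiteness follows from Fr\"oberg's conjecture. That
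conjecture was proved by Fr\"oberg \cite{Fr} for $n=2$ and by Anick \cite{An}
for $n=3$. For $m>d+1$ the ideal is replaced by a Toeplitz matrix of forms,
whose entries are repeated along the diagonals, and Fr\"oberg's conjecture no
longer applies. Some Taylor hypersurfaces were recently studied by Gomes Ribeiro
et al.\ \cite{GG}, but to our knowledge all three parts of Conjecture
\ref{Conj} have remained open.

We prove part (1) in every characteristic (Theorem \ref{Thm:Two}), and part (3)
in characteristic zero (Theorem \ref{Thm:Main}). No case of Fr\"oberg's
conjecture is assumed. We do not prove part (2): the list for $n=3$ is shown to
be finite, but it is not determined.

Our plan resembles Park's construction of almost reverse lexicographic ideals
\cite[Theorem 3.9]{Pk}; see also Pardue \cite{Pd}. To realize a Hilbert function
with a decreasing tail, Park lists the standard monomials of a hyperplane
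section. Whenever the function drops, the largest monomials left on the list are
struck out, as many as the size of the drop. Now for a general series $F$ and
$j\ge d\ge e$, the polynomials $Q$ of degree at most $e$ such that $FQ$ has no
terms of degrees $d+1,\ldots,j$ form a space of expected dimension
$\max\{0,N_d+N_e-N_j\}$. For this tail, Park's rule starts with all monomials of
degree at most $e$, and strikes out the $\dim R_j$ largest ones at the order
$j$. The survivors have degree at most $l$, where
\begin{equation}\label{Eqn:Schedule}
  l^n+j^n\approx e^n+d^n .
\end{equation}
Our elimination order for the linear equations on $Q$ has the same schedule. In two
variables it can be followed exactly, one degree at a time. In more variables
Koszul relations get in the way. We then follow it up to a small error, and use
the smallest monomials to correct the error.

In Section 2, we reduce the problem to the rank of a matrix and settle the case
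$n=2$. In Section 3, we show that the elimination follows
\eqref{Eqn:Schedule} up to $o(d^n)$. In the last section, we remove the error
and prove the finiteness theorem.

\section{\sc Pad\'e Matrices}

From now on $n\ge2$. For $v\in\ZZ^n$ we put $\deg v=v_1+\cdots+v_n$, and we
denote the unit vectors by $\uu_1,\ldots,\uu_n$. We order the exponents
$s\in\NN^n$ by the degree reverse lexicographic order on the monomials $x^s$.
For integers $p$ and $q$, let
\[
  \Delta(p,q)=\{s\in\NN^n\mid p<\deg s\le q\}.
\]
For a finite set $S\subset\NN^n$, we write $\#S$ for its size and $kS$ for the
span of the $x^s$ with $s\in S$.

\begin{Defn}
Let $S,T\subset\NN^n$ be finite, and let $F=\sum c_vx^v$ be a power series. The
map $F_{S,T}:kS\to kT$ multiplies by $F$ and discards the monomials outside $T$.
We say that the pair $(S,T)$ is \emph{injective}, \emph{surjective}, or of
\emph{maximal rank} if $F_{S,T}$ is so for some $F$, or equivalently for
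general $F$.
\end{Defn}

The matrix of $F_{S,T}$ is $(c_{t-s})_{t\in T,s\in S}$, where $c_v=0$ for
$v\notin\NN^n$. An injective pair stays injective if $S$ shrinks or $T$ grows.
A surjective pair stays surjective if $S$ grows or $T$ shrinks.

Inversion of truncated power series shows that $\TT^n_{d,e,m}$ and
$\TT^n_{e,d,m}$ have the same dimension. Also $\TT^n_{d,0,m}$ is a linear space
of the expected dimension. So we always assume $1\le e\le d$. We let $m_0$ be
the largest integer such that
\[
  \#\Delta(d,m_0)\le\#\Delta(0,e).
\]
Since $\#\Delta(d,2d)>\#\Delta(0,d)$, we have $d\le m_0<2d$. The next lemma uses
the Pad\'e matrix of \cite{CNOS} without its column $s=0$.

\begin{Lem}\label{Lem:Reduction}
Suppose that $(\Delta(0,e),\Delta(d,m))$ has maximal rank for $m=m_0$ and for
$m=m_0+1$. Then $\TT^n_{d,e,m}$ is not defective for any $m$.
\end{Lem}
\begin{proof}
Let $\tau_m$ send $(P,Q)$ to the Taylor polynomial of order $m$ of $P/Q$. For
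$m\ge d$, put $S=\Delta(0,e)$ and $T=\Delta(d,m)$, and write $Q=1+u$ with
$u\in kS$. Let $F$ have degree at most $m$ and constant term $1$. Then $Q$
occurs in $\tau_m^{-1}(F)$ if and only if $-F_{S,T}(u)$ is the part of $F$ of
degree greater than $d$, and in this case $P$ is determined by $Q$. Hence a
nonempty fiber $\tau_m^{-1}(F)$ is a translate of $\ker F_{S,T}$, and the fiber
is nonempty if $F_{S,T}$ is surjective. Note that $F_{S,T}$ involves only the
$c_v$ with $1\le\deg v\le m-1$.

For $m=m_0$ the pair is surjective. So $\tau_{m_0}$ is dominant, and then so is
$\tau_m$ for every $m\le m_0$. For $m=m_0+1$ the pair is injective, and its
matrix involves only coefficients of degree at most $m_0$. Since $\tau_{m_0}$ is
dominant, the matrix is injective for $F=P/Q$ with general $P$ and $Q$. It stays
injective when $m$ grows. Thus the general fiber of $\tau_m$ is a point for
every $m>m_0$.
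\end{proof}

The following perturbation argument is standard for linear spaces of matrices;
compare Flanders \cite{Fl}.

\begin{Lem}\label{Lem:Perturb}
Let $\MM$ be a linear space of maps between two finite-dimensional vector
spaces. For $G\in\MM$, let $\MM_G$ be the space of maps $\ker G\to\coker G$
induced by the elements of $\MM$.
\begin{enumerate}
\item If $\MM_G$ contains an injective or surjective map, then so does $\MM$.
\item If the rank of $G$ is the largest one occurring in $\MM$, then $\MM_G=0$.
\end{enumerate}
\end{Lem}
\begin{proof}
Let $G$ have rank $r$, and let $H\in\MM$ induce a map of rank $r'$. In suitable
bases $G=\left(\begin{smallmatrix}I_r&0\\0&0\end{smallmatrix}\right)$, and the
lower right block of $H$ is
$\left(\begin{smallmatrix}I_{r'}&0\\0&0\end{smallmatrix}\right)$. The leading
minor of size $r+r'$ of $G+zH$ is $z^{r'}$ plus terms of higher degree in $z$.
So $\MM$ contains a map of rank at least $r+r'$. This gives both assertions.
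\end{proof}

\begin{Coro}\label{Cor:Moves}
Each of the following conditions implies that $(S,T)$ has maximal rank.
\begin{enumerate}
\item For some $v\in\NN^n$, the pair $(S\setminus(T-v),\,T\setminus(S+v))$ has
maximal rank.
\item There are integers $p,q$ such that, with
$S_1=\{s\in S\mid\deg s>p\}$ and $T_1=\{t\in T\mid\deg t\le q\}$, the pair
$(S_1,T)$ is injective, the pair $(S,T_1)$ is surjective, and $x^s$ divides
$x^t$ for all $s\in S\setminus S_1$ and $t\in T\setminus T_1$.
\end{enumerate}
\end{Coro}
\begin{proof}
For (1), apply Lemma \ref{Lem:Perturb} (1) to $G=(x^v)_{S,T}$.

For (2), let $F$ be general, and suppose that $F_{S,T}$ does not have maximal
rank. Choose $u\ne0$ in its kernel, and a linear functional $\varphi\ne0$ on
$kT$ vanishing on its image. Let $s$ be the smallest exponent occurring in $u$,
and let $t$ be the largest exponent with $\varphi(x^t)\ne0$. Since $(S_1,T)$ is
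injective, $u\notin kS_1$, and so $s\notin S_1$. Since $(S,T_1)$ is surjective,
$\varphi$ does not factor through $kT_1$, and so $t\notin T_1$. Hence
$H=x^{t-s}$ is a monomial. The smallest monomial of $Hu$ is $x^t$, so that
$\varphi(H_{S,T}(u))\ne0$. This contradicts Lemma \ref{Lem:Perturb} (2).
\end{proof}

We can now carry out the elimination in two variables.

\begin{Thm}\label{Thm:Two}
In any characteristic, no Taylor variety $\TT^2_{d,e,m}$ is defective.
\end{Thm}
\begin{proof}
First let $l<j$, and let $L\subset R_j$ be any subspace. We claim that
multiplication by some $g\in R_{j-l}$ gives a map $R_l\to R_j/L$ of maximal
rank. After enlarging or shrinking $L$, we may assume that $\dim L=j-l$. Choose
$j-l$ points of $\PP^1$, one after another, such that no nonzero element of $L$
vanishes at all of them. If $g$ is the form with these zeros, then
$gR_l\cap L=0$. This proves the claim.

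Now consider spaces
\[
  U=R_1\oplus\cdots\oplus R_{l-1}\oplus U_l,\qquad
  W=W_j\oplus R_{j+1}\oplus\cdots\oplus R_m ,
\]
where $l\le e\le d<j\le m$. Here $U_l$ is a nonzero subspace of $R_l$, $W_j$ is
a nonzero quotient of $R_j$, and we require that $U_l=R_l$ or $W_j=R_j$. Let
$\MM$ be the space of maps $U\to W$ induced by multiplication with power series.
We show by induction on $\dim U$ that $\MM$ contains a map of maximal rank.

There is $g\in R_{j-l}$ such that $g:U_l\to W_j$ has maximal rank. This is the
claim if $U_l=R_l$, and any $g\ne0$ will do if $W_j=R_j$. The corresponding
element $G\in\MM$ vanishes on $R_1\oplus\cdots\oplus R_{l-1}$ for degree
reasons. So $\ker G$ and $\coker G$ arise from $U$ and $W$ by replacing $U_l$
and $W_j$ with the kernel and the cokernel of $g$, at least one of which is
zero. Thus either $G$ has maximal rank, or $(\ker G,\coker G)$ is a smaller pair
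of the same kind. In the latter case we apply the induction hypothesis and Lemma
\ref{Lem:Perturb} (1).

In particular $(\Delta(0,e),\Delta(d,m))$ has maximal rank for all $m$, and
Lemma \ref{Lem:Reduction} completes the proof.
\end{proof}

\begin{Ex}
Let $n=2$ and $(d,e,m)=(5,4,7)$. The spaces $R_4,R_3,R_2,R_1$ have dimensions
$5,4,3,2$, while $R_6,R_7$ have dimensions $7,8$. A quadric embeds $R_4$ in
$R_6$. A cubic maps $R_3$ onto the cokernel, with a kernel of dimension $2$.
Forms of degrees $4$, $5$ and $6$ then embed this kernel, $R_2$ and $R_1$ in
$R_7$. The total rank is $14$, and we recover the hypersurface
$\TT^2_{5,4,7}\subset\PP^{35}$ considered in \cite{GG}.
\end{Ex}

\section{\sc Injective and Surjective Pairs}

For $n\ge3$ we eliminate several degrees at once. We begin with two ways of
assembling injective pairs. Isolating terms of a determinant by their
differences $t-s$ is the idea of the acyclic matchings of Alon, Fan, Kleitman
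and Losonczy \cite{AFKL}. Dumnicki \cite{Du} cuts sets of exponents in a related
way for interpolation problems.

\begin{Lem}\label{Lem:Glue}
Let $(S_1,T_1),\ldots,(S_r,T_r)$ be injective pairs. In the conditions below,
$s\in S_\alpha$, $t\in T_\alpha$, $s'\in S_\beta$ and $t'\in T_\beta$ are
arbitrary elements with $\alpha<\beta$. The pair
$(\bigcup S_\alpha,\bigcup T_\alpha)$ is injective in each of the following
cases.
\begin{enumerate}
\item We have $\deg s>\deg s'$ and $\deg t<\deg t'$.
\item For some $i$, the $i$-th coordinate has a constant value $y_\alpha$ on
$S_\alpha$ and a constant value $z_\alpha$ on $T_\alpha$, the pairs
$(y_\alpha,z_\alpha)$ are distinct, and in the lexicographic order
\[
  (s_i,\deg s)<(s'_i,\deg s'),\qquad (t_i,\deg t)<(t'_i,\deg t').
\]
\end{enumerate}
\end{Lem}
\begin{proof}
Regard the $c_v$ as indeterminates. We omit the pairs with $S_\alpha$ empty, and
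shrink each $T_\alpha$ so that the matrix of $(S_\alpha,T_\alpha)$ is square
with determinant $D_\alpha\ne0$. The determinant $D$ of the union $(S,T)$ is a
signed sum of the products $\prod_s c_{\pi(s)-s}$ over all bijections
$\pi:S\to T$. Call $\pi$ \emph{diagonal} if $\pi(S_\alpha)=T_\alpha$ for all
$\alpha$. It suffices to find a function $w$ on $\ZZ^n$, with values in an
ordered abelian group, such that $\sum_s w(\pi(s)-s)$ is minimal exactly for the
diagonal bijections. Indeed, if $c_v$ is given the weight $w(v)$, the part of
$D$ of that minimal weight is then $\pm\prod D_\alpha\ne0$. Below we write
$t=\pi(s)$.

(1) By induction we may assume $r=2$. Choose a real number $p$ strictly between
the degrees in $S_2$ and those in $S_1$, and $q$ strictly between the degrees in
$T_1$ and those in $T_2$. Put $w(v)=-|\deg v-q+p|$. Then
\[
  w(t-s)\ge-|\deg t-q|-|p-\deg s|,
\]
with equality exactly when $(s,t)$ lies in $S_1\times T_1$ or $S_2\times T_2$.
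The sum of the right hand sides is independent of $\pi$, so $w$ has the required
property.

(2) Put $w(v)=(v_i^2,\,v_i\deg v)\in\ZZ^2$, with the lexicographic order. Up to
terms independent of $\pi$, the sum of the weights is
\[
  -\Bigl(2\sum s_it_i,\ \ \sum t_i\deg s+\sum s_i\deg t\Bigr).
\]
By the rearrangement inequality, $\sum s_it_i$ is maximal if and only if the
multiset of pairs $(s_i,t_i)$ is the one obtained by sorting both lists. The
diagonal bijections have this multiset. We restrict to the bijections which
have it.

For each value of $s_i$, the multiset of the corresponding $t_i$ is now fixed.
Among the indices $\alpha$ with a given $y_\alpha$, both $z_\alpha$ and the
degrees in $S_\alpha$ increase strictly with $\alpha$. So the rearrangement
inequality shows that $\sum t_i\deg s$ is at most its diagonal value, with
equality if and only if $t_i=z_\alpha$ whenever $s\in S_\alpha$. In the same
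way, $\sum s_i\deg t$ is at most its diagonal value, with equality if and only
if $s_i=y_\beta$ whenever $t\in T_\beta$. If both equalities hold, then
$s\in S_\alpha$ and $t\in T_\beta$ imply
$(y_\alpha,z_\alpha)=(y_\beta,z_\beta)$. Hence $\pi$ is diagonal.
\end{proof}

The next lemma stretches the first $n-1$ exponents by a factor $b/a$, one
coordinate at a time, and compresses the range of degrees to make up for it.

\begin{Lem}\label{Lem:Block}
Let $a,b,l,j$ be positive integers with $a\le b$ and $b(l+n)\le aj$. Then the
pair $\bigl(\Delta(l-b^{n-1},l),\ \Delta(j,j+a^{n-1})\bigr)$ is injective.
\end{Lem}
\begin{proof}
For $0\le i\le n-1$, a \emph{pair of level $i$} is obtained as follows. Take
$\xi,\zeta\in\NN^i$ with
\[
  \xi_p\le\zeta_p\le\tfrac ba(\xi_p+1)\qquad(1\le p\le i),
\]
and intervals of integers $I\subset(-\infty,l]$ and $J\subset(j,\infty)$ with
$\#I=cb^{n-1-i}$ and $\#J=ca^{n-1-i}$ for some integer $c\ge1$. Let $S$ be the
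set of exponents which begin with $\xi$ and have degree in $I$. Let $T$ be the
set of exponents which begin with $\zeta$ and have degree in $J$. We show by
descending induction on $i$ that all such pairs $(S,T)$ are injective. The
lemma concerns a pair of level $0$.

Let $(S,T)$ have level $n-1$. We may assume that $S$ is nonempty, so that
$\deg\xi\le l$. Then
\[
  \deg\zeta-\deg\xi\le\bigl(\tfrac ba-1\bigr)l+\tfrac ba(n-1)
  \le j-l\le\min J-\min I .
\]
So there is $v\in\NN^n$ of degree $\min J-\min I$ which begins with
$\zeta-\xi$. As $\#I=\#J$, we have $S+v\subset T$. Hence $(x^v)_{S,T}$ is
injective.

Now let $(S,T)$ have level $i-1$, where $1\le i\le n-1$. Cut $I$ into intervals
$I_0<\cdots<I_{b-1}$ of equal size, and $J$ into intervals $J_0<\cdots<J_{a-1}$
of equal size. Write each integer $\nu\ge0$ as
\[
  \nu=by+\rho=az+\sigma,\qquad 0\le\rho<b,\quad 0\le\sigma<a .
\]
Then $y\le z\le\frac ba(y+1)$. The integers $\nu$ giving a fixed pair $(y,z)$
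form an interval $Z$. Let $I_Z$ and $J_Z$ be the unions of the $I_\rho$ and of
the $J_\sigma$ for $\nu\in Z$. The data $(\xi,y)$, $(\zeta,z)$, $I_Z$, $J_Z$
define a pair $(S_Z,T_Z)$ of level $i$, with $c\,\#Z$ in place of $c$. It is
injective by the induction hypothesis. The nonempty sets $S_Z$ form a partition
of $S$, and $T_Z\subset T$. When the intervals $Z$ are taken in increasing
order, these pairs satisfy Lemma \ref{Lem:Glue} (2). So $(S,T)$ is injective.
\end{proof}

Surjectivity will be deduced from injectivity. For this we differentiate a
relation with respect to the center of the Taylor expansion, in the spirit of
Ein, K\"uchle and Lazarsfeld \cite{EKL}. This is our only use of the
characteristic.

\begin{Lem}\label{Lem:Diff}
Suppose that $\operatorname{char}k=0$ and that $(\Delta(l,e),\Delta(d,j))$ is
not surjective. Let $r\ge0$, $S=\Delta(l+r,e)$ and $T=\Delta(d,j+r)$. Then
$\dim\coker F_{S,T}\ge N_r$ for every $F$.
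\end{Lem}
\begin{proof}
Let $A$ be the polynomial ring over $k$ in the indeterminates $c_v$,
$v\in\NN^n$. For a function $\varphi:\ZZ^n\to A$ with finite support, put
\[
  E_\varphi(s)=\sum_{v\in\NN^n}c_v\,\varphi(s+v).
\]
By hypothesis the rows of the generic matrix of $(\Delta(l,e),\Delta(d,j))$ are
dependent. So there is $\varphi\ne0$, supported in $\Delta(d,j)$, such that
$E_\varphi$ vanishes on $\Delta(l,e)$.

Let $\partial_i$ be the derivation of $A$ with
$\partial_ic_v=(v_i+1)c_{v+\uu_i}$, and define
\[
  (D_i\varphi)(t)=\partial_i(\varphi(t))+t_i\,\varphi(t-\uu_i).
\]
Since $\sum_v v_ic_v\,\varphi(s+v-\uu_i)=\sum_v(\partial_ic_v)\,\varphi(s+v)$,
we get
\[
  E_{D_i\varphi}(s)=\partial_i(E_\varphi(s))+s_i\,E_\varphi(s-\uu_i).
\]
Thus $D_i\varphi$ is supported in $\Delta(d,j+1)$, and $E_{D_i\varphi}$ vanishes
on $\Delta(l+1,e)$. If $t$ is the largest element of the support of $\varphi$,
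then $t+\uu_i$ is the largest one for $D_i\varphi$, because $t_i+1\ne0$ in $k$.

It follows that the $N_r$ functions $D_1^{\gamma_1}\cdots D_n^{\gamma_n}\varphi$
with $\deg\gamma\le r$ are relations among the rows of the generic matrix of
$(S,T)$. Their supports have the distinct largest elements $t+\gamma$, so they
are linearly independent over $A$. The corank can only grow when the $c_v$ are
specialized.
\end{proof}

Below, the constants in $O(\cdot)$ depend only on $n$ and on the parameters
fixed before $d$. For $0\le p\le q\le3d$ we have
\begin{equation}\label{Eqn:Count}
  \#\Delta(p,q)=\frac{q^n-p^n}{n!}+O(d^{n-1}).
\end{equation}
We can now give \eqref{Eqn:Schedule} a precise meaning.

\begin{Prop}\label{Prop:Approx}
Fix $n$ and $0<\eta<1$. The following holds for all sufficiently large $d$ and
all integers $l,e,j$ with $\eta d\le l\le e\le d\le j\le3d$.
\begin{enumerate}
\item If $l^n+j^n\ge e^n+d^n+\eta d^n$, then $(\Delta(l,e),\Delta(d,j))$ is
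injective.
\item If $l^n+j^n\le e^n+d^n-\eta d^n$ and $\operatorname{char}k=0$, then
$(\Delta(l,e),\Delta(d,j))$ is surjective.
\end{enumerate}
\end{Prop}
\begin{proof}
(1) Fix an integer $a>n3^n/\eta$. Start with $l_0=e$ and $j_0=d+n$. As long as
$l_p>l$ and $j_p\le j$, set
\[
  b_p=\Bigl\lfloor\frac{aj_p}{l_p+n}\Bigr\rfloor,\qquad
  l_{p+1}=l_p-b_p^{\,n-1},\qquad j_{p+1}=j_p+a^{n-1}.
\]
Note that $a\le b_p\le3a/\eta$. Let $(l_q,j_q)$ be the pair at which the process
stops. By Lemma \ref{Lem:Block}, each pair
$(\Delta(l_{p+1},l_p),\Delta(j_p,j_{p+1}))$ is injective. Since the largest
remaining monomials are used first, Lemma \ref{Lem:Glue} (1) applies, and
$(\Delta(l_q,e),\Delta(d,j_q))$ is injective. If $j_q\le j$, then $l_q\le l$,
and the assertion follows.

It remains to exclude $j_q>j$. We have
\begin{align*}
  l_p^n-l_{p+1}^n&=n(b_pl_p)^{n-1}+O(d^{n-2}),\\
  j_{p+1}^n-j_p^n&=n(aj_p)^{n-1}+O(d^{n-2}).
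\end{align*}
Moreover $b_pl_p\ge(a-1)j_p-O(1)$, and $(1-1/a)^{n-1}>1-n/a$. So for large $d$,
\[
  l_p^n-l_{p+1}^n\ge(1-n/a)(j_{p+1}^n-j_p^n).
\]
We add these inequalities and use $l_q\ge l-O(1)$. If $j_q>j$, we obtain
\[
  e^n-l^n\ge j^n-d^n-\frac{n3^n}{a}\,d^n-O(d^{n-1}).
\]
For large $d$ this contradicts the hypothesis.

(2) The hypothesis implies $j\le2d$. Put $\kappa=\eta/(n3^n)$,
$r=\lfloor\kappa d\rfloor$ and $\eta'=\kappa^n/2$. By the mean value theorem,
$(l+r)^n+(j+r)^n\le e^n+d^n$. Let $l'$ be the least nonnegative integer with
\[
  (l')^n+(j+r)^n\ge e^n+d^n+\eta'd^n .
\]
Then $l'>l+r$. For large $d$ we also have $l'\le e$, since
$(j+r)^n\ge d^n+r^n$. By (1), applied with $\eta'$, the pair
$(\Delta(l',e),\Delta(d,j+r))$ is injective. Hence for general $F$, the cokernel
for the pair $(\Delta(l+r,e),\Delta(d,j+r))$ has dimension at most
\[
  \#\Delta(d,j+r)-\#\Delta(l',e)=\frac{\kappa^nd^n}{2\,n!}+O(d^{n-1}),
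\]
by \eqref{Eqn:Count} and the minimality of $l'$. Since
$N_r\ge\kappa^nd^n/n!$, this is less than $N_r$ for large $d$. The assertion
follows from Lemma \ref{Lem:Diff}.
\end{proof}

\section{\sc Finiteness of Defective Taylor Varieties}

Corollary \ref{Cor:Moves} (2) turns approximate information into an exact rank,
provided that the smallest monomials of the source divide the largest monomials
of the target. This fails for target monomials near a coordinate hyperplane. We
therefore delete those first, at the cost of a small part of the source. The
strategy resembles the absorbing method in combinatorics \cite{RRS}. Put
\[
  C=4n^2(3n)^{n-1},\qquad\varepsilon=\frac1{8^n\,n!\,C}.
\]

\begin{Lem}\label{Lem:Absorb}
Let $1\le\lambda\le\mu\le e\le d<m$ and $a\ge1$ be integers such that
\begin{enumerate}
\item $Ca\mu m^{n-2}\le\lambda^n$,
\item $(\Delta(\mu,e),\Delta(d,m-\lambda))$ is injective, and
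\item $(\Delta(\lambda,e),\Delta(d,m-a))$ is surjective.
\end{enumerate}
Then $(\Delta(0,e),\Delta(d,m))$ has maximal rank.
\end{Lem}
\begin{proof}
Let $B$ be the set of $t\in\Delta(d,m)$ such that $\deg t>m-a$ and $t_i<\mu$ for
some $i$. Put $b=\lfloor\lambda/(2n)\rfloor+1$, so that
$n(b-1)\le\lambda/2<nb$. By (1) we have $a\le\lambda/C<nb$. For $t\in B$, let
$\bar t$ be obtained by rounding each coordinate down to a multiple of $b$. Then
\begin{equation}\label{Eqn:Round}
  m-a-n(b-1)<\deg\bar t\le m .
\end{equation}

We count the vectors $\bar t$. There are $n$ choices of an index $i$ with
$t_i<\mu$, and at most $\mu/b+1\le3n\mu/\lambda$ values of $\bar t_i$. Each of
$n-2$ further coordinates takes at most $m/b+1\le3nm/\lambda$ values. By
\eqref{Eqn:Round}, the last coordinate then takes at most $2n$ values. So if
$w_1,\ldots,w_r$ are the distinct vectors $\bar t$, condition (1) gives
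\[
  r\le\frac{C\mu m^{n-2}}{2\lambda^{n-1}}\le\frac{\lambda}{2a}.
\]
Thus the numbers $l_p=n(b-1)+pa$, for $0\le p\le r$, are at most $\lambda$. For
$1\le p\le r$, \eqref{Eqn:Round} allows us to choose a divisor $x^{v_p}$ of
$x^{w_p}$ of degree $m-l_p$.

Starting from $(\Delta(0,e),\Delta(d,m))$, perform the deletion of Corollary
\ref{Cor:Moves} (1) with $v_1,\ldots,v_r$, in this order. It suffices to show
that the resulting pair $(S,T)$ has maximal rank. Step $p$ deletes from the
source only elements of degree at most $l_p$, and from the target only elements
of degree greater than $m-l_p$. Hence
\[
  S\supset\Delta(\lambda,e),\qquad T\supset\Delta(d,m-\lambda).
\]

We claim that $T\cap B$ is empty. Let $t\in B$ and $\bar t=w_p$. Then
$t-v_p\in\Delta(l_{p-1},l_p)$, so $t-v_p$ is still in the source when step $p$
begins. Therefore $t$ is deleted at step $p$, unless it was deleted earlier.

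By the claim, every $t\in T$ of degree greater than $m-a$ has all coordinates at
least $\mu$. So $x^t$ is divisible by every monomial of degree at most $\mu$. In
view of (2) and (3), Corollary \ref{Cor:Moves} (2) applies to $(S,T)$ with the
integers $\mu$ and $m-a$.
\end{proof}

When the denominator has small degree, Section 3 is not needed.

\begin{Prop}\label{Prop:Small}
In any characteristic, $\TT^n_{d,e,m}$ is not defective if $e\le\varepsilon d$.
\end{Prop}
\begin{proof}
Put $S=\Delta(0,e)$. By Lemma \ref{Lem:Reduction}, it suffices to show that
$(S,\Delta(d,m))$ has maximal rank when $d<m\le m_0+1$. Let $T_0$ be the set of
exponents of degree $d+1$ whose coordinates are all at least $e$, and let
$h=\#T_0$. Since $ne\le d/2$, we have $h\ge(d/2)^{n-1}/(n-1)!$.

The pair $(S,T_0)$ has maximal rank by Corollary \ref{Cor:Moves} (2), with $S_1$
and $T_1$ empty. So $(S,\Delta(d,m))$ is injective if $\#S\le h$.

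Suppose that $\#S>h$, and put $a=m-d$. Since
$(a-1)h\le\#\Delta(d,m-1)\le\#S$, we get
\[
  ah\le2\,\#S\le2e(e+1)^{n-1}\le2^ne^n .
\]
Using $m\le2d$, we obtain
\[
  Caem^{n-2}\le2^{3n-3}(n-1)!\,C\,\frac ed\,e^n\le e^n .
\]
This is condition (1) of Lemma \ref{Lem:Absorb} for $\lambda=\mu=e$. Conditions
(2) and (3) hold because $\Delta(\mu,e)$ and $\Delta(d,m-a)$ are empty.
\end{proof}

We are ready to prove part (3) of Conjecture \ref{Conj}.

\begin{Thm}\label{Thm:Main}
Let $\operatorname{char}k=0$. For each $n$ there is an integer $d(n)$ such that
$\TT^n_{d,e,m}$ is not defective whenever $\max\{d,e\}\ge d(n)$. Moreover, only
finitely many of the varieties $\TT^n_{d,e,m}$ are defective.
\end{Thm}
\begin{proof}
By Proposition \ref{Prop:Small}, we may assume $\varepsilon d<e\le d$. Let $m$
be $m_0$ or $m_0+1$. Then $m\le2d$, and \eqref{Eqn:Count} gives
\[
  m^n=e^n+d^n+O(d^{n-1}).
\]
Put $\delta=\varepsilon^n/(n2^n)$, and set
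\[
  \mu=\lfloor\varepsilon d\rfloor,\qquad
  \lambda=\lfloor\delta d\rfloor,\qquad
  a=\lfloor\delta^nd\rfloor .
\]
For large $d$ we have $1\le a\le\lambda\le\mu\le e$. We verify the three
conditions of Lemma \ref{Lem:Absorb}. All constants depend on $n$ alone.

First, $Ca\mu m^{n-2}\le2^{n-2}C\varepsilon\,\delta^nd^n\le\frac12\delta^nd^n$,
which is at most $\lambda^n$ for large $d$.

Next, $m^n-(m-\lambda)^n\le n(2d)^{n-1}\lambda\le\frac12\varepsilon^nd^n$, and
so
\[
  \mu^n+(m-\lambda)^n\ge e^n+d^n+\tfrac12\varepsilon^nd^n-O(d^{n-1}).
\]
In particular $m-a\ge m-\lambda>d$ for large $d$. Hence
$m^n-(m-a)^n\ge nad^{n-1}$, and so
\[
  \lambda^n+(m-a)^n\le e^n+d^n-(n-1)\delta^nd^n+O(d^{n-1}).
\]
Now apply Proposition \ref{Prop:Approx} with $\eta=\delta^n/2$. For large $d$,
the last two displays give conditions (2) and (3). By Lemmas \ref{Lem:Absorb}
and \ref{Lem:Reduction}, the first assertion follows.

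For the second assertion, it is enough to see that $\TT^n_{d,e,m}$ is not
defective when $m\ge d+e$. In this case, if $P/Q$ and $P'/Q'$ have the same
Taylor polynomial of order $m$, then $PQ'=P'Q$. General $P$ and $Q$ are coprime
of degrees $d$ and $e$, so this forces $(P',Q')=(P,Q)$. Hence the dimension is
$N_d+N_e-2$.
\end{proof}

\begin{Coro}
Suppose that $n=2$, or that $\operatorname{char}k=0$ and
$\max\{d,e\}\ge d(n)$. Consider the quotients $P/Q$ with $\deg P\le d$,
$\deg Q\le e$ and $P(0)=Q(0)=1$.
\begin{enumerate}
\item If $N_m\le N_d+N_e-1$, then a general power series with constant term $1$
agrees with such a quotient up to order $m$.
\item If $N_m\ge N_d+N_e-1$, then a general such quotient is determined by its
Taylor polynomial of order $m$.
\end{enumerate}
\end{Coro}
\begin{proof}
By Theorems \ref{Thm:Two} and \ref{Thm:Main}, the map $\tau_m$ is dominant in
(1) and generically finite onto its image in (2). Its fibers are defined by
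linear equations in $(P,Q)$, so a nonempty finite fiber is a point.
\end{proof}

\begin{Ex}
The integer $d(n)$ must grow with $n$, because of the Koszul relations found in
\cite{CNOS}. Let $e=d\ge2$ and $m=d+1$, and let $F_i$ be the homogeneous
component of degree $i$ of a general $F=P/Q$. For every $g\in R_{d-2}$, the
product of $F$ with $g(F_1-F_2)$ has no term of degree $d+1$. So the general
fiber of $\tau_{d+1}$ has positive dimension. It follows that $\TT^n_{d,d,d+1}$
is defective as soon as $N_d-1\le\dim R_{d+1}$, which for fixed $d$ holds for
all large $n$. The first instance is $\TT^3_{2,2,3}\subset\PP^{19}$, of
dimension $17$ instead of $18$.
\end{Ex}

\end{document}
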